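# The local track number of planar graphs and the interval number of graphs on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every planar graph is a union of interval graphs such that each vertex lies in at most three of them. This answers a question of Knauer and Ueckerdt, repeated by Guégan, Knauer, Rollin and Ueckerdt, and strengthens the theorem that planar graphs have interval number at most three. We also prove that every $n$-vertex graph $G$ is the union of at most $\rho(G)+o(n)$ interval graphs, where $\rho(G)$ is the largest ratio of edges to vertices in a triangle-free subgraph of $G$. It follows that the maximum interval number of a graph of genus $\gamma$ is $(1+o(1))\sqrt\gamma$. This asymptotically closes the gap in Scheinerman's bounds from 1987.

## 1. Introduction

Graphs are finite and simple. A *track* of a graph $G$ is a subgraph of $G$ that is an interval graph. A *cover* is a family of tracks that together contain all edges of $G$. The *load* of a vertex is the number of tracks of the cover that contain it. We study three parameters.

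- The *interval number* $i(G)$ is the least $k$ such that $G$ is the intersection graph of sets that are each a union of at most $k$ real intervals [16].
- The *local track number* $t_\ell(G)$ is the least $k$ such that $G$ has a cover with all loads at most $k$ [11].
- The *track number* $t(G)$ is the least number of tracks in a cover [8].

Placing tracks side by side on one line shows that $i(G)\le t_\ell(G)\le t(G)$.

### Previous results

**Planar graphs.** Scheinerman and West [14] stated that planar graphs satisfy $i(G)\le3$, and showed that this bound cannot be lowered. Guégan, Knauer, Rollin and Ueckerdt [7] found a flaw in the proof of the upper bound. They gave a new proof, based on a decomposition of 4-connected triangulations into two trees and a path. The maximum track number of a planar graph is 4, by results of Gonçalves [4] and Gonçalves and Ochem [5].

The maximum local track number of a planar graph is therefore 3 or 4. Knauer and Ueckerdt [11] proved the bound 3 for bipartite planar graphs and for planar graphs of treewidth at most 3, and asked about the general case [11, Question 19]. This is the only undetermined entry in their table of covering numbers, and it is the question with which [7] ends. It was open even for 4-connected triangulations.

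**Surfaces and general graphs.** Scheinerman [13] proved that the maximum interval number of a graph of orientable genus $\gamma$ lies between $\lceil\sqrt\gamma\,\rceil$ and $3+\lceil\sqrt{3\gamma}\,\rceil$. For graphs with $n$ vertices and $m$ edges, Griggs [6] proved $i(G)\le\lceil (n+1)/4\rceil$, and Balogh and Pluhár [3] proved $i(G)\le\lceil\sqrt m/2\rceil+1$. Applying the last bound after deleting vertices of small degree improves Scheinerman's upper bound to $(1+o(1))\sqrt{3\gamma/2}$. I know of no better bound.

### New results

**Theorem 1.** *Every planar graph $G$ satisfies $t_\ell(G)\le3$. Moreover, the tracks can be chosen to be $K_4$-free.*

This is best possible in three ways. The load 3 cannot be lowered [14]. The total number of tracks cannot always be 3 [5]. The tracks cannot always be triangle-free [14]. The proof is self-contained, so it also gives a new proof that planar graphs have interval number at most 3.

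For the second result, define
$$\rho(G)=\max\left\{\frac{|E(H)|}{|V(H)|}: H \text{ is a nonempty triangle-free subgraph of } G\right\}.$$
If $G$ is triangle-free, then $i(G)\ge\rho(G)$ by a standard count. Restrict a representation with $k$ intervals per vertex to a vertex set $S$ and read it from left to right. Each left endpoint creates at most one new edge, so $G[S]$ has at most $k|S|$ edges.

We show that the same quantity is asymptotically an upper bound for all graphs, even for the track number.

**Theorem 2.** *For every $\eta>0$ there is a constant $C(\eta)$ such that every $n$-vertex graph $G$ satisfies*
$$t(G)\le\rho(G)+\eta n+C(\eta).$$

**Theorem 3.** *For each of the parameters $i$, $t_\ell$ and $t$, the maximum value is*

1. *$(1+o(1))\sqrt{g/2}$ over the graphs embeddable in a given surface of Euler genus $g$, and in particular $(1+o(1))\sqrt\gamma$ for the orientable surface of genus $\gamma$;*
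2. *$(\frac14+o(1))\,n$ over the graphs with $n$ vertices;*
3. *$(\frac12+o(1))\sqrt m$ over the graphs with at most $m$ edges.*

To my knowledge, part 1 is new for all three parameters. Parts 2 and 3 extend the theorems of Griggs and of Balogh and Pluhár, in asymptotic form, from $i$ to $t_\ell$ and $t$.

### Methods

For Theorem 1 we cut the graph recursively along shortest paths, so that each remaining region sees only two earlier paths. This idea goes back to Aigner and Fromme [1]; see also the isometric path decompositions of van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz [10]. Ideally, a vertex would use one track for its own path and one for each of the two earlier paths. This fails when two nonadjacent vertices of a path have further common neighbours. The new ingredient is a sweep that moves the path across such neighbours while cutting and extending its tracks. The "windows" used below are the displayed portions of [14, 7].

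For Theorem 2 we prove an exact fractional statement by linear programming duality. We round it using the regularity lemma, in the spirit of Haxell and Rödl [9]. We then distribute the pieces among tracks by a random marking, similar to the one used for star arboricity by Alon, McDiarmid and Reed [2].

## 2. Planar graphs

Write $u\sim A$ if the vertex $u$ has a neighbour in $A$. Let $[P]$ be 1 if the statement $P$ holds and 0 otherwise.

**Proposition 4.** *Let $A,B,U$ be pairwise disjoint vertex sets in a planar graph $G$. Suppose that $G[A]$ and $G[B]$ are nonempty and connected, and that some edge joins $A$ to $B$. Then $G[U]$ has a cover by $K_4$-free tracks in which every $u\in U$ has load at most*
$$3-[u\sim A]-[u\sim B].$$

Theorem 1 follows by adding a new component consisting of one edge, taking its ends as $A$ and $B$, and taking the original vertex set as $U$.

We prove the proposition by induction on $|U|$. We may assume that $G[U]$ is nonempty and connected.

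### 2.1 Geodesics and bypasses

Delete all vertices outside $A\cup B\cup U$. Contract $A$ and $B$ to adjacent vertices $\alpha$ and $\beta$, and remove parallel edges.

Adding edges from $\{\alpha,\beta\}$ to $U$ only strengthens the conclusion, so we may assume that both $\alpha$ and $\beta$ have a neighbour in $U$. Indeed, if neither has one, join $\alpha$ to any vertex of $U$. If just one of them, say $\alpha$, has one, then $\beta$ has degree one and can be joined to a neighbour of $\alpha$ in $U$. Both operations preserve planarity.

Embed the graph in the sphere. The edge $\alpha\beta$ lies on a cycle, so it is incident with two distinct faces. Each of them has a vertex of $U$ on its boundary. Insert new vertices $s$ and $s'$ in these faces, and join each to $\alpha$, $\beta$ and one vertex of $U$, so that $\alpha\beta s$ and $\alpha\beta s'$ bound faces. From now on $G$ denotes this embedded graph. The cycle $\alpha s\beta s'$ bounds a disc containing all of $G$ except the edge $\alpha\beta$.

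Let $H=G[U\cup\{s,s'\}]$. A *geodesic* is a shortest $s$–$s'$ path in $H$. The *level* of a vertex is its distance from $s$ in $H$. We list the vertices of a geodesic by increasing level, which we regard as left to right.

A geodesic $R$ splits the disc into two open discs. The disc $D^+(R)$ is bounded by $R$ and the path $s\alpha s'$, and the disc $D^-(R)$ is bounded by $R$ and the path $s\beta s'$. Their vertices are said to be *above* and *below* $R$, respectively. Since $R$ is a shortest path, we have:

**(G1)** The neighbours on $R$ of any vertex of $H$ lie among three consecutive vertices of $R$.

Let $a,p,b$ be consecutive on $R$. A *bypass* of $p$ is a common neighbour $v$ of $a$ and $b$ that lies below $R$. Replacing $p$ by $v$ gives a geodesic $R'$. The path $avb$ splits $D^-(R)$ into $D^-(R')$ and an open disc bounded by the cycle $apbv$, which we call the *pocket*. Note that $p$ is above $R'$.

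A bypass of $p$ is *lowest* if it minimizes the number of vertices below $R'$.

**(G2)** If $v$ is a lowest bypass of $p$, then no common neighbour of $a$ and $b$ lies below $R'$. If moreover $pv$ is an edge, then $v$ is the only bypass of $p$.

For the first statement, such a common neighbour would be a bypass of $p$ leaving fewer vertices below the new path. For the second, the edge $pv$ splits the pocket into two triangles, and no vertex inside either triangle is adjacent to both $a$ and $b$.

Choose a geodesic $R_0$ with as few vertices above it as possible. No vertex above $R_0$ is adjacent to two vertices at distance two on $R_0$, since rerouting through it would contradict this choice. With (G1) this gives:

**(G3)** A vertex above $R_0$ has at most two neighbours on $R_0$, and if it has two, they are consecutive.

### 2.2 The sweep

We maintain a current geodesic $R$ and a set of edges called *links*. Initially $R=R_0$, and the links are the edges of $R_0$.

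Let $a,p,b$ be consecutive on $R$. Call $p$ *frozen* if $pb$ is a link, $p$ has exactly one bypass, and that bypass is adjacent to $p$. While some vertex $p$ has a bypass and is not frozen, choose a lowest bypass $v$ of $p$ and perform the following operation.

> **Flip $(a,p,b,v)$.** Replace $p$ by $v$ on $R$. If $pb$ is a link, remove it from the set of links. Make $vb$ a link.

By (G2) and the definition of a frozen vertex:

**(G4)** If a flip removes the link $pb$, then $pv$ is not an edge.

Each flip decreases the number of vertices below $R$, so the process ends with some geodesic $R_1$. A vertex that leaves the current path is never again on or below it.

Let $X$ be the set of vertices that are on the current path at some time. Put $\tau(x)=0$ for $x\in V(R_0)$, and put $\tau(v)=j$ if $v$ enters in the $j$th flip.

The following invariants hold throughout.

**(I1)** Links join consecutive levels. Each vertex has at most one link to the left and at most one to the right.

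**(I2)** If $x,y$ are consecutive on the current path, then $xy$ is a link if and only if $\tau(x)\ge\tau(y)$. The vertex $y$ has no other link to the left.

Both hold initially. After a flip, the only link from $b$ to the left is $vb$, the only link at $v$ is $vb$, and $\tau(v)$ exceeds $\tau(a)$ and $\tau(b)$. So both invariants are preserved.

By (I1), the final links partition $X$ into paths, possibly single vertices, along which the level increases. We call these paths *chains*.

**Claim 1.** *Consider a flip $(a,p,b,v)$. Let $x\in X$ satisfy $\tau(x)<\tau(v)$, and let the level of $x$ be at most that of $v$. Then the chain of $x$ contains neither $v$ nor $b$.*

*Proof.* Just after the flip, $v$ is the left end of the path of links containing $v$ and $b$. So $x$ is not on this path. Later flips only remove links and attach new vertices by a single link. Neither operation connects two existing vertices that were previously disconnected. ∎

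From now on, "frozen" refers to the final state.

**Claim 2.** *If $a,p,b$ are consecutive on $R_1$ and $p$ is frozen, then both $ap$ and $pb$ are final links.*

*Proof.* By definition $pb$ is a link, so $\tau(p)\ge\tau(b)$. Suppose that $ap$ is not a link. Then $\tau(p)>\tau(a)\ge0$. Positive values of $\tau$ are distinct, so also $\tau(p)>\tau(b)$.

Hence $a$ and $b$ were already on the current path when $p$ entered, and $p$ entered between them as a lowest bypass. By (G2), no common neighbour of $a$ and $b$ was below the path after that flip. The region below the path only shrinks, so $p$ has no bypass on $R_1$. This contradicts the assumption that $p$ is frozen. ∎

### 2.3 The edges meeting $X$

The *regions* are $D^+(R_0)$, $D^-(R_1)$ and the pockets of the flips. They are pairwise disjoint, contain no vertex of $X$, and together contain $U\setminus X$. No edge joins vertices in different regions. If $u$ lies in a region, then its neighbours in $X$ lie on the boundary of that region.

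A *request* of a vertex $u$ is a pair $(u,K)$ with $\emptyset\ne K\subseteq N(u)\cap X$. It *represents* the edges from $u$ to $K$. We make the following requests, omitting any whose set is empty.

- **(R1)** For each flip $(a,p,b,v)$, the request $(v,\{a\})$.
- **(R2)** For each flip $(a,p,b,v)$, the request $(p,\{b\})$ if the flip removes the link $pb$, and the request $(p,\{v\})$ if $pv$ is an edge. By (G4), at most one of these is made.
- **(R3)** For each $u$ in $D^+(R_0)$ or $D^-(R_1)$, the request $(u,N(u)\cap X)$.
- **(R4)** For each $u$ in the pocket of a flip $(a,p,b,v)$, the requests $(u,N(u)\cap\{a,p\})$ and $(u,N(u)\cap\{v,b\})$.

Every edge of $H[X]$ is a final link or is represented by a request of type (R1) or (R2). To see this, note that $R_0$ is an induced path and that its edges are initially links. When $v$ enters, its neighbours among the earlier vertices of $X$ lie on the current path, so by (G1) they are among $a,p,b$. The edge $vb$ becomes a link, while $va$ and a possible edge $vp$ are represented by requests. Finally, every link that is removed is represented by a request of type (R2).

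The requests of types (R3) and (R4) represent all edges between $U\setminus X$ and $X$.

By (G1), (G3), the termination of the sweep and Claim 2, every request $(u,K)$ has one of three forms:

1. $K$ is a single vertex.
2. $K$ consists of the two ends of an edge of $H[X]$.
3. $K$ consists of three consecutive vertices of a chain, the middle one is frozen, and $u$ is its unique bypass.

### 2.4 The tracks

Give each chain $x_1\dots x_r$ its own copy of the real line, and represent $x_j$ on it by $[4j,4j+5]$. The *window* of $x_j$ is the open interval $(4j+1,4j+4)$. The window of the link $x_jx_{j+1}$ is $(4j+4,4j+5)$.

There is one exception. If $x_j$ is frozen, give it an additional interval on a new line, and use the interior of that interval as its window instead. We say that these additional lines, as well as the main line, *belong to* the chain.

For each request $(u,K)$ we now add one closed interval for $u$, treating the three forms in order.

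1. If $K=\{x\}$, place the interval inside the window of $x$. Intervals placed in the same window are pairwise disjoint. If the request has type (R1) or (R2), declare the interior of the new interval to be the window of the edge $ux$. After this step every edge of $H[X]$ has a window.
2. If $K$ is an edge, place the interval inside the window of that edge. Again, intervals placed in the same window are pairwise disjoint.
3. If $K=\{x_{j-1},x_j,x_{j+1}\}$, use $[4j+1,4j+4]$ on the main line of the chain. This interval meets those of the three vertices of $K$ and no others, because the window of $x_j$ was moved and $x_j$ has only one bypass.

Intersections between the intervals give exactly the final links and the edges represented by requests. No point lies in more than three intervals. The interval of a request $(u,K)$ lies on a line belonging to a chain that meets $K$.

**Claim 3.** *No vertex has two intervals on the same line.*

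*Proof.* A vertex outside $X$ has two intervals only if it lies in the pocket of a flip $(a,p,b,v)$. By Claim 1, no chain meets both $\{a,p\}$ and $\{v,b\}$. So the two intervals are on different lines.

A vertex $w\in X$ has one interval on the main line of its own chain and, if it is frozen, one on an additional line of that chain. Apart from these it has at most two intervals.

The first comes from a request $(w,\{a'\})$ of type (R1), made when $w$ enters. Claim 1, applied to that flip with $x=a'$, shows that the chains of $a'$ and $w$ differ.

The second comes from a request of type (R2), made when $w$ leaves in a flip $(a,w,b,v)$. It lies on a line belonging to the chain of $b$ or of $v$. Apply Claim 1 to this flip with $x=w$, and also with $x=a'$ if $a'$ is defined. It shows that this chain contains neither $w$ nor $a'$. ∎

Discard the intervals of $s$ and $s'$. By Claim 3, each line now represents a $K_4$-free track of $G[U]$. These tracks cover all edges of $G[U]$ with an end in $X$.

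### 2.5 The loads

A vertex $w\in X\cap U$ has load at most
$$1+[w\notin V(R_0)]+[w\notin V(R_1)\text{ or } w \text{ is frozen}].$$

If $w$ is adjacent to $\alpha$, the first bracket vanishes, because all vertices of $X\setminus V(R_0)$ lie below $R_0$.

If $w$ is adjacent to $\beta$, then $w$ is not above any geodesic, so it never has a bypass. It therefore never leaves the current path and is not frozen, and the second bracket vanishes. Hence the load of $w$ is as required.

It remains to cover the edges inside the regions. Each region contains fewer than $|U|$ vertices, since $X\cap U\neq\emptyset$. Apply the induction hypothesis in $G$ to the vertex set of each region, with the following choices.

| Region | $A$ | $B$ | Edge joining them |
|---|---|---|---|
| $D^+(R_0)$ | $\{\alpha\}$ | $V(R_0)$ | $\alpha s$ |
| $D^-(R_1)$ | $V(R_1)$ | $\{\beta\}$ | $s\beta$ |
| pocket of $(a,p,b,v)$ | $\{a,p\}$ | $\{v,b\}$ | $pb$ |

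The resulting tracks contain no vertex of $X$.

A vertex $u$ above $R_0$ is not adjacent to $\beta$ and made $[u\sim V(R_0)]$ requests. Its total load is therefore at most
$$\bigl(3-[u\sim\{\alpha\}]-[u\sim V(R_0)]\bigr)+[u\sim V(R_0)]=3-[u\sim\{\alpha\}].$$
The same calculation, with $\beta$ and $R_1$, applies to vertices below $R_1$.

A vertex $u$ in a pocket is adjacent to neither $\alpha$ nor $\beta$. It made $[u\sim\{a,p\}]+[u\sim\{v,b\}]$ requests, so its total load is at most 3.

This proves Proposition 4, and with it Theorem 1. ∎

## 3. Proof of Theorem 2

We use the following standard observation to dispose of small sets of edges.

**Lemma 5.** *A $d$-degenerate graph has track number at most $2d$. A graph with $m$ edges has track number at most $2\sqrt{2m}$.*

*Proof.* A $d$-degenerate graph is a union of $d$ forests. Each forest is a union of two star forests, and star forests are interval graphs. A subgraph of minimum degree $d$ has at least $d(d+1)/2$ edges, so a graph with $m$ edges has degeneracy at most $\sqrt{2m}$. ∎

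Our tracks will be disjoint unions of stars and *books*. A book consists of an edge together with any number of further vertices joined to both its ends. Such a further vertex covers two edges with a single interval.

### 3.1 A fractional covering lemma

An *item* of a graph $Q$ is a pair $(i,J)$, where $i$ is a vertex and $J\subseteq N_Q(i)$ is a single vertex or a pair of adjacent vertices. The item is *owned* by $i$ and *covers* the edges $ij$ with $j\in J$.

**Lemma 6.** *Let $Q$ be a graph with edge weights $d_e\ge0$, and let $\lambda\ge0$. Suppose that every triangle-free subgraph $T$ of $Q$ has total edge weight at most $\lambda|V(T)|$. Then there are weights $w_c\ge0$ on the items such that*
$$\sum_{c\text{ covers }e}w_c=d_e\quad(e\in E(Q)),\qquad \sum_{c\text{ owned by }i}w_c\le\lambda\quad(i\in V(Q)),$$
*and at most $|E(Q)|+|V(Q)|$ of the $w_c$ are nonzero.*

*Proof.* First relax the equalities to "$\ge d_e$". By Farkas' lemma, the relaxed system is feasible provided that
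$$\sum_e d_ez_e\le\lambda\sum_i y_i\tag{1}$$
holds for all nonnegative numbers $y_i,z_e$ satisfying
$$\sum_{j\in J}z_{ij}\le y_i\quad\text{for every item }(i,J).\tag{2}$$

Fix such $y$ and $z$. For $e=ij$ put $m_e=\min(y_i,y_j)$. By (2), $0\le z_e\le m_e$. For $\theta>0$, let $S_\theta=\{i:y_i>\theta\}$. Call an edge $e$ of $Q[S_\theta]$

- *active* if $z_e\ge\theta/2$;
- *full* if $z_e>m_e-\theta/2$.

Full edges are active, since $m_e>\theta$.

No triangle of active edges contains a full edge. Indeed, let $ij$ be full with $y_i\le y_j$, and let $ijl$ be a triangle. Applying (2) to the item $(i,\{j,l\})$ gives $z_{il}\le y_i-z_{ij}<\theta/2$. So $il$ is not active.

The active edges that are not full contain a bipartite subgraph with at least half of their total weight. Adding all full edges to it gives a triangle-free graph on $S_\theta$. Therefore
$$\frac12\sum_{e\text{ active}}d_e+\frac12\sum_{e\text{ full}}d_e\le\lambda|S_\theta|.\tag{3}$$

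An edge $e$ is active for a set of values $\theta$ of measure $\min(m_e,2z_e)$. It is full for a set of measure $\max(0,2z_e-m_e)$. These two measures add up to $2z_e$. Since $\int_0^\infty|S_\theta|\,d\theta=\sum_i y_i$, integrating (3) over $\theta$ gives (1).

So the relaxed system is feasible. If an edge is overcovered, we can reduce the weight of an item covering only that edge, or move weight from an item $(i,\{j,l\})$ covering it to the item of $i$ that covers only the other edge. In this way we obtain a solution with equalities. A basic feasible solution has no more nonzero variables than there are constraints, which gives the last assertion. ∎

### 3.2 Rounding

We use Szemerédi's regularity lemma [15] in the following form. For every $\varepsilon>0$ there is an $M$ such that every graph with $n\ge M$ vertices has a vertex partition $V_0,V_1,\dots,V_q$ with
$$1/\varepsilon\le q\le M,\qquad |V_0|\le\varepsilon n,\qquad |V_1|=\dots=|V_q|=L,$$
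in which all but at most $\varepsilon q^2$ of the pairs $(V_i,V_j)$, $1\le i<j\le q$, are $\varepsilon$-regular. A pair of edge density $d_{ij}$ is *$\varepsilon$-regular* if, for all $A\subseteq V_i$ and $B\subseteq V_j$ of size at least $\varepsilon L$, the density between $A$ and $B$ is within $\varepsilon$ of $d_{ij}$.

**Lemma 7.** *Let $0<\varepsilon<1/10$, and let $n$ be sufficiently large. Every $n$-vertex graph $G$ has a subgraph $F$ of maximum degree at most $2\sqrt n$, and families $\mathcal K_x$ for $x\in V(G)$, with these properties:*

1. *$\mathcal K_x$ consists of at most $\rho(G)$ pairwise disjoint subsets of $N(x)$. Each is a single vertex or an edge of $F$.*
2. *All but at most $8\varepsilon n^2$ edges of $G$ can be written as $xy$ with $y\in K\in\mathcal K_x$.*

*Proof.* Take a partition as above. Let $Q$ be the graph on $\{1,\dots,q\}$ whose edges are the $\varepsilon$-regular pairs with $d_{ij}\ge2\varepsilon$. Discard the edges of $G$ that meet $V_0$, lie inside a part, lie in an irregular pair, or lie in a pair of density less than $2\varepsilon$. Each of these four classes has at most $\varepsilon n^2$ edges.

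*The graph $F$.* Keep each edge of $G$ independently with probability $n^{-1/2}$. By Chernoff's bound, the resulting graph $F$ has maximum degree at most $2\sqrt n$ with probability tending to 1.

If $ij\in E(Q)$ and the sets $A\subseteq V_i$, $B\subseteq V_j$ have size at least $\varepsilon L$, then $G$ has at least $\varepsilon^3L^2=\Omega_\varepsilon(n^2)$ edges between them. The probability that $F$ has none of these edges is $\exp(-\Omega_\varepsilon(n^{3/2}))$. There are at most $4^n$ choices of $(A,B)$. So we can fix $F$ with the required maximum degree and with an edge between every such $A$ and $B$.

*The item weights.* A triangle-free subgraph $T$ of $Q$ gives a triangle-free subgraph of $G$ with $L|V(T)|$ vertices and $L^2\sum_{ij\in E(T)}d_{ij}$ edges. Hence Lemma 6 applies to $Q$ with $\lambda=\rho(G)/L$. Let $w$ be the resulting weights. We consider only items of positive weight, of which there are at most $q^2$.

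*Assigning edges to items.* For $ij\in E(Q)$, assign each edge of $G$ between $V_i$ and $V_j$ independently to an item covering $ij$, choosing $c$ with probability $w_c/d_{ij}$. For $c=(i,J)$, $x\in V_i$ and $j\in J$, put
$$A(x,c,j)=\{y\in V_j: xy\text{ is assigned to }c\},\qquad \delta(x,c,j)=\bigl||A(x,c,j)|-w_cL\bigr|.$$
The size of $A(x,c,j)$ is binomial with variance at most $L$. Thus
$$\mathbb E\,\delta(x,c,j)\le\sqrt L+\frac{w_c}{d_{ij}}\,\bigl||N(x)\cap V_j|-d_{ij}L\bigr|.$$

By regularity, $|N(x)\cap V_j|$ is within $\varepsilon L$ of $d_{ij}L$ for all but at most $2\varepsilon L$ vertices $x\in V_i$. So
$$\sum_{x\in V_i}\bigl||N(x)\cap V_j|-d_{ij}L\bigr|\le3\varepsilon L^2.$$
The numbers $w_c/d_{ij}$ sum to 1 over the items covering $ij$. Therefore, for large $n$,
$$\mathbb E\sum_{x,c,j}\delta(x,c,j)\le2q^2L^{3/2}+3\varepsilon L^2|E(Q)|\le2\varepsilon n^2.$$
Fix an assignment for which this sum is at most $2\varepsilon n^2$.

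*The families.* Consider an item $c=(i,J)$ and a vertex $x\in V_i$.

- If $J=\{j\}$, put $\min(|A(x,c,j)|,\lfloor w_cL\rfloor)$ vertices of $A(x,c,j)$ into $\mathcal K_x$ as singletons.
- If $J=\{j,l\}$, take a maximal matching of $F$ between $A(x,c,j)$ and $A(x,c,l)$. Put $\lfloor w_cL\rfloor$ of its edges into $\mathcal K_x$, or all of them if there are fewer.

Each edge of $G$ is assigned to at most one item, so the members of $\mathcal K_x$ are disjoint. Their number is at most $\lambda L=\rho(G)$. This proves property 1.

For fixed $x$ and $c$, we claim that the number of unused vertices in the sets $A(x,c,j)$, $j\in J$, is at most
$$2\varepsilon L+\sum_{j\in J}\delta(x,c,j).$$
Since $\varepsilon L\ge1$, this is immediate if $|J|=1$ or if $\lfloor w_cL\rfloor$ matching edges were used. Otherwise we used a whole maximal matching. As $jl\in E(Q)$, the choice of $F$ implies that one of the two sets has fewer than $\varepsilon L$ unmatched vertices. The sizes of the two sets differ by at most $\delta(x,c,j)+\delta(x,c,l)$, and the claim follows.

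There are at most $q^2L$ pairs $(x,c)$. So at most $2\varepsilon q^2L^2+2\varepsilon n^2\le4\varepsilon n^2$ assigned edges are missed. Together with the discarded edges, this proves property 2. ∎

### 3.3 Forming the tracks

*Proof of Theorem 2.* Choose $0<\varepsilon<1/10$ with $\varepsilon+9\sqrt\varepsilon\le\eta$. Since $t(G)\le n$ always holds, we may assume that $n$ is large. Take $F$ and the families $\mathcal K_x$ from Lemma 7.

A *hub* is a single vertex of $G$ or an edge of $F$, regarded as a vertex set. In this proof a *request* of $x$ is a pair $(x,K)$ with $K\in\mathcal K_x$. It represents the edges from $x$ to $K$.

Take $\lfloor\rho(G)\rfloor+\lceil\varepsilon n\rceil$ colours. Mark each hub in each colour independently with probability $n^{-2/3}$. For each vertex $x$, go through its requests in a fixed order. Give $(x,K)$ the first colour in which $K$ is marked and which was not given to an earlier request of $x$, if such a colour exists.

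At least $\varepsilon n$ colours are unused at each step, and the marks of $K$ are independent of the earlier steps for $x$. So the probability that $(x,K)$ gets no colour is at most
$$(1-n^{-2/3})^{\varepsilon n}=o(1).$$

Say that $(x,K)$ *succeeds* if it gets a colour and no hub other than $K$ that meets $K\cup\{x\}$ is marked in this colour. There are at most $3(1+2\sqrt n)$ such hubs. None of them belongs to $\mathcal K_x$, because the members of $\mathcal K_x$ are disjoint and avoid $x$. Their marks are therefore independent of the colour given to $(x,K)$. Hence each request fails with probability at most
$$(1-n^{-2/3})^{\varepsilon n}+3(1+2\sqrt n)\,n^{-2/3}=o(1).$$
There are at most $n^2$ requests. So we can fix an outcome in which the failed requests represent at most $\varepsilon n^2$ edges.

Consider the successful requests of one colour. Their distinct hubs are disjoint, no requesting vertex lies in one of these hubs, and each vertex makes at most one of these requests. The edges they represent, together with the edges forming their hubs, are therefore a vertex-disjoint union of stars and books. This is a track of $G$.

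These tracks, one per colour, leave at most $9\varepsilon n^2$ edges uncovered. By Lemma 5, the remaining edges can be covered by at most $2\sqrt{18\varepsilon}\,n\le9\sqrt\varepsilon\,n$ further tracks. Thus
$$t(G)\le\rho(G)+\varepsilon n+1+9\sqrt\varepsilon\,n\le\rho(G)+\eta n+1.\qquad∎$$

## 4. Proof of Theorem 3

It suffices to prove the upper bounds for $t$ and the lower bounds for $i$.

**Part 1.** Let $G$ embed in a surface of Euler genus $g\ge1$. By Euler's formula, an $N$-vertex subgraph of $G$ has at most $3N+3g$ edges, and at most $2N+2g$ edges if it is triangle-free. By Mantel's theorem, a triangle-free subgraph also has at most $N^2/4$ edges. Distinguishing the cases $N\le\sqrt{8g}$ and $N>\sqrt{8g}$, we get
$$\rho(G)\le\max_{N\ge1}\,\min\left(\frac N4,\;2+\frac{2g}N\right)\le2+\sqrt{g/2}.$$

Fix $\delta>0$. Repeatedly delete vertices of degree at most $6+\delta\sqrt g$. By Lemma 5, the deleted edges can be covered by at most $12+2\delta\sqrt g$ tracks. If $N$ vertices remain, then $(6+\delta\sqrt g)N\le6N+6g$, so $N\le6\sqrt g/\delta$. Apply Theorem 2 with $\eta=\delta^2$ to the remaining graph, if it is nonempty. This gives
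$$t(G)\le\sqrt{g/2}+8\delta\sqrt g+14+C(\delta^2).$$
As $\delta$ was arbitrary, the upper bound follows.

For the lower bound we use Ringel's theorems [12]: for $r\ge3$, the graph $K_{r,r}$ has orientable genus $\lceil(r-2)^2/4\rceil$ and nonorientable genus $\lceil(r-2)^2/2\rceil$. So for $r=2+\lfloor\sqrt{2g}\rfloor$ it embeds in every surface of Euler genus $g$. It is triangle-free, and hence
$$i(K_{r,r})\ge\rho(K_{r,r})=r/2\ge\sqrt{g/2}.$$

**Part 2.** Mantel's theorem gives $\rho(G)\le n/4$, so the upper bound follows from Theorem 2. Balanced complete bipartite graphs give the lower bound.

**Part 3.** If $G$ has at most $m$ edges, then
$$\rho(G)\le\max_{N\ge1}\,\min(N/4,\,m/N)\le\sqrt m/2.$$
Fix $\delta>0$ and repeatedly delete vertices of degree at most $\delta\sqrt m$. At most $2\sqrt m/\delta$ vertices remain. Lemma 5 and Theorem 2 with $\eta=\delta^2$ give
$$t(G)\le\sqrt m/2+4\delta\sqrt m+C(\delta^2).$$
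The graph $K_{r,r}$ with $r=\lfloor\sqrt m\rfloor$ gives the lower bound. ∎

## 5. An open problem

The error term in Theorem 2 comes from the regularity lemma, so Theorem 3 does not give the exact maximum for any fixed surface. Is there an absolute constant $c$ such that $t_\ell(G)\le\rho(G)+c$ for every graph $G$? A positive answer would determine the maximum interval number on every surface up to an additive constant.
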